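\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\HH}{\mathcal H}
\newcommand{\Ho}{\mathcal H_{\mathrm o}}
\newcommand{\BB}{\mathcal B}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\MM}{\mathcal M}
\newcommand{\Sn}{\mathcal S}
\newcommand{\CC}{\mathcal C}
\newcommand{\TT}{\mathcal T}
\newcommand{\norm}[1]{\lVert #1\rVert}
\title{Snaking and sharp trapping thresholds\\ for a class of nonlinear square lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We study an antiplane crack in the infinite square lattice in which all
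bonds obey the same nonlinear force law. For an explicit class of laws,
containing the Gaussian one, we prove without computer assistance that
there is a connected branch of equilibria invariant under translation by
one cell. Among equilibria with no softened bond off the crack plane, it
is the only branch along which the crack advances indefinitely, and its
load range $[K_-,K_+]$ is exactly the set of loads that admit such an
equilibrium. For a dense set of laws the branch is a smooth periodic curve
with simple folds. We have $K_-<K_+$ whenever the softening slope exceeds
$1/\sqrt2$ times the elastic modulus, and this constant is optimal. Every
positive even number of folds per period occurs.
\end{abstract}
\tableofcontents

\section{Statement and interpretation}

A crack in a crystal can remain at rest over a whole interval of loads, an
effect known as lattice trapping \cite{thomson,kessler}. Buze, Hudson and
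Ortner formulated the antiplane problem in an energy space
\cite{buze2019,buze2020}. In \cite{buze2020} they gave numerical evidence
that its equilibria form a periodic snaking curve, and took the existence
of such a curve as an assumption. Qian \cite{qian} constructed the curve
for the single potential $(1-e^{-3t^2})/6$ by a computer-assisted proof,
and showed that it is locally unique and has two folds per period. Here we
treat an infinite-dimensional class of potentials that contains this one,
and we replace local uniqueness by global statements.

The model is that of \cite{qian}. The lattice is
$\Lambda=(\mathbb Z+\frac12)^2$, and each nearest-neighbor bond $b$ has
energy $\phi(D_bu)$, with $\phi(0)=0$ and force law $\tau=\phi'$. Bonds
crossing the line $x_2=0$ are \emph{axis bonds}, and the others are
\emph{bulk bonds}. Put $h=\sqrt r\sin(\theta/2)$ and
$(\TT u)(x)=u(x-e_1)$. An \emph{equilibrium} with load $K>0$ is a
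displacement $u=Kh+v$ that balances the forces at every site, with $v$ in
the energy space $\HH$ of Section~\ref{sec:space}. Sets of equilibria carry
the topology of $\HH\times(0,\infty)$.

We scale energy and displacement so that the elastic modulus and the
maximal force both equal one. The law of \cite{qian} then becomes
\[
 g(t)=te^{-t^2/(2e)}.
\]
An odd Schwartz function $\tau$ is \emph{admissible} if it satisfies the
following two conditions.
\begin{itemize}
\item[(A1)] $\tau'\le\tau'(0)=1$, and there is $t_*$ with $\tau'>0$ on
$[0,t_*)$ and $\tau(t_*)=1$. For each $t_1>t_*$ there is $c>0$ with
$\tau'\le-c\tau\le0$ on $[t_1,\infty)$.
\item[(A2)] $\tau\ge g$ on $[0,\min(t_*,3/2)]$, and $\tau\le g$ on
$[2,\infty)$.
\end{itemize}
Condition (A1) says that the force has a single peak, and (A2) that the law
is at least as brittle as the Gaussian. They imply $1<t_*<2$. The laws
$te^{-t^\ell/(\ell e)}$, $\ell=2,4,6,\dots$, are admissible, and they remain
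so when multiplied by a smooth nonincreasing cutoff beyond the peak.

An equilibrium is \emph{intact} if $|D_bu|<t_*$ on every bulk bond. Such
equilibria are odd in $x_2$ up to a constant (Lemma~\ref{lem:basic}), and we
use the odd representative. The \emph{opening} is $u(\frac12,\frac12)$. An
odd equilibrium is \emph{monotone} if $u(x+e_1)\le u(x)$ for $x_2>0$.

\begin{theorem}[Snaking branch and trapping thresholds]\label{thm:main}
Let $\tau$ be admissible. The set of equilibria has a connected component
$\Sn$ with the following properties, where $K_-$ and $K_+$ denote the least
and greatest loads on $\Sn$.
\begin{itemize}
\item[(a)] $\TT\Sn=\Sn$, and $\Sn/\TT$ is compact. The members of $\Sn$ are
intact and monotone, and their openings fill $(0,\infty)$. Every connected
set of intact equilibria with unbounded opening lies in $\Sn$.
\item[(b)] An intact equilibrium with load $K$ exists if and only if
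$K_-\le K\le K_+$, and those with load $K_\pm$ lie on $\Sn$. Each
$K\in[K_-,K_+]$ is the load of a point of $\Sn$ with nonnegative Hessian.
That Hessian is coercive on $\HH$ unless $K$ belongs to a closed null set.
\item[(c)] If $\min\tau'<-1/\sqrt2$, then $K_-<K_+$.
\item[(d)] There are admissible laws, differing from $\tau$ only on a
compact subset of $\{\tau'<0\}$ and arbitrarily close to it in any given
$C^k$ norm, for which $\Sn$ is a smooth regular curve with
\[
 K(s+1)=K(s),\qquad u(s+1)=\TT u(s)\qquad(s\in\mathbb R).
\]
Along this curve the Hessian is invertible except at simple quadratic
folds, whose number per period is finite, even and positive. In particular
$K_-<K_+$.
\end{itemize}
\end{theorem}

Part (c) applies to $te^{-t^\ell/(\ell e)}$ for every even $\ell\ge4$, since
the least slope is $-\ell e^{-1-1/\ell}$. The next theorem shows that the
constant in (c) is optimal, that neither the perturbation nor the
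unspecified fold count in (d) can be removed, and that (A2) cannot be
dropped.

\begin{theorem}[Sharpness]\label{thm:sharp}
\begin{itemize}
\item[(a)] There is an admissible law with $\min\tau'=-1/\sqrt2$ and
$K_-=K_+$.
\item[(b)] For each $N\ge1$ there is an admissible law for which $\Sn$ is a
smooth curve containing all monotone intact equilibria, with exactly $2N$
simple folds per period. The arcs between folds are alternately stable and
of index one.
\item[(c)] If $\tau$ satisfies (A1), $t_*\le2$, $\tau(L)\ge\frac12$ and
$\tau(L+1)=0$, with $L$ larger than an absolute constant, then there is no
monotone intact equilibrium.
\end{itemize}
\end{theorem}

\begin{corollary}[The Gaussian law]\label{cor:gauss}
For $\phi(t)=(1-e^{-3t^2})/6$, the curve of \cite{qian} is $\Sn$. Its fold
loads $K_-\in(0.45897,0.45923)$ and $K_+\in(0.46219,0.46242)$ are global
thresholds: no intact equilibrium has a load outside $[K_-,K_+]$, and at
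each endpoint the fold state is the only one up to translation.
\end{corollary}

Only the corollary uses the computation in \cite{qian}. We do not reprove
the fold count or the inequality $K_-<K_+$ for the Gaussian law itself. For
a general admissible law we do not bound the Morse index of the unstable
arcs, and we do not classify the equilibria off $\Sn$.

The proof compares equilibria by the sliding method \cite{bn} and produces
the branch by degree theory, in the manner of \cite{rabinowitz}. Comparison
fails as soon as a bulk bond softens, so the main step is an a priori bound
that rules this out (Proposition~\ref{prop:intact}). It views the bond
forces as a potential on an electrical network, a device going back to
\cite{bsst}, and uses the Wiener--Hopf factorization for the linear lattice
crack \cite{slepyan}. Its numerical content is one explicit $4\times4$
matrix, a few elementary bounds on $g$, and a table of four rows. The law
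without trapping comes from the inverse method of \cite{flach}. Related
results for bistable fronts concern generic pinning \cite{hoffman}, collapse
of pinning \cite{hesoun}, and exact pinning intervals \cite{mori}.

\section{The energy space and the half-plane equations}\label{sec:space}

Let $\Gamma$ be the set of axis bonds with $x_1<0$, and $\BB_0$ the set of
all other bonds. The space $\HH$ consists of the lattice functions, modulo
constants, with $\norm v^2=\sum_{\BB_0}|D_bv|^2<\infty$. Its odd subspace is
$\Ho$. Differences of $\operatorname{Re}\sqrt{x_1+ix_2}$ on the dual lattice
give a divergence-free flux $P_b$ that vanishes on $\Gamma$ and equals
$D_bh+O(r^{-5/2})$ on $\BB_0$. For $u=Kh+v$ put
\[
 E(v,K)=\sum_b\bigl\{\phi(D_bu)-\phi(KD_bh)-KP_bD_bv\bigr\}.
\]
We use the following facts from \cite[Sections 2, 3 and 8]{qian}; see also
\cite{buze2020}.
\begin{itemize}
\item Finitely supported functions are dense in $\HH$, and $h\notin\HH$.
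\item The series converges absolutely and $E$ is smooth on
$\HH\times(0,\infty)$. The equilibria are the zeros of $F=E_v$, where
$F[\xi]=\sum_b\{\tau(D_bu)-KP_b\}D_b\xi$. At odd states $F$ annihilates even
functions.
\item The Hessian $A=F_v$ is the identity plus a compact operator.
\item $\TT h-h\in\HH$. Translation acts by the homeomorphism
$T_Kv=\TT v+K(\TT h-h)$, and $F(T_Kv,K)[\TT\xi]=F(v,K)[\xi]$.
\end{itemize}
They are stated there for the Gaussian law. Their proofs use only
$\tau(t)=t+O(t^3)$ and the rapid decay of $\tau$ and its derivatives, so they
hold under (A1). The map $F$ is affine and continuous in $\tau$.

For odd functions we work on the upper half-plane. Write
$u_{i,j}=u(i+\frac12,j+\frac12)$ for $i\in\mathbb Z$ and $j\ge0$, and omit the
index $j$ when it is zero. Put
\[
 a_{i,j}=u_{i,j}-u_{i+1,j},\quad w_{i,j}=u_{i,j+1}-u_{i,j},\quad
 p=\tau(a),\quad q=\tau(w),\quad f_i=q_{i,-1}=\tau(2u_i).
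\]
Force balance and compatibility read
\begin{equation}\label{eq:CR}
 p_{i-1,j}-p_{i,j}=q_{i,j-1}-q_{i,j},\qquad
 a_{i,j}-a_{i,j+1}=w_{i+1,j}-w_{i,j}.
\end{equation}
Let $\DD(\xi)=\sum|D_b\xi|^2$, summed over the bonds of the upper half-plane,
and
\[
 \EE_n(\xi)=\DD(\xi)+2\sum_{i\ge n}\xi_i^2 .
\]
Then $\norm\xi^2=2\EE_0(\xi)$ on $\Ho$. Effective resistance in the
half-plane grows logarithmically, so
\begin{equation}\label{eq:log}
 |\xi(x)|\le C\norm\xi\sqrt{\log(2+|x|)}\qquad(\xi\in\Ho).
\end{equation}
Hence an odd $u=Kh+v$ satisfies $u_i\ge c\sqrt{|i|}$ for large negative $i$.
Also $u_i\to0$ as $i\to+\infty$, and the bulk strains tend to zero at
infinity. These statements are uniform along convergent sequences $(v,K)$.

\section{Comparison and sliding}

Given coefficients $0<\lambda\le c_b\le1$ and $m_i\in\mathbb R$, let $L$ be
the operator on the half-plane with form
\[
 Q(\psi,\xi)=\sum_bc_bD_b\psi\,D_b\xi+\sum_im_i\psi_i\xi_i .
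\]
On $\Ho$ the Hessian is $2Q$, with $c_b=\tau'(D_bu)$ and $m_i=2\tau'(2u_i)$.
The difference of two odd equilibria solves $L\psi=0$ with the corresponding
difference quotients as coefficients. We call this the secant equation.

\begin{lemma}[Maximum principle]\label{lem:max}
Suppose that $L\psi\ge0$, $\psi^-\le C\sqrt{\log(2+|x|)}$, $\psi_{i_0}\ge0$
for some $i_0$, and
\[
 \sum_{i:\,\psi_i<0}|i-i_0|\,m_i^-<\lambda .
\]
Then $\psi>0$ or $\psi\equiv0$. Moreover, if $L\psi=0$ has a positive
solution, then $Q(\xi,\xi)\ge0$ for all finitely supported $\xi$.
\end{lemma}
\begin{proof}
Put $\xi=\psi^-$ and test with $\xi\vartheta^2$, where $\vartheta$ is
finitely supported. Since $D_b\psi^+D_b(\xi\vartheta^2)\le0$,
\[
 \lambda\DD(\xi\vartheta)\le\sum_im_i^-(\xi_i\vartheta_i)^2
 +\sum_{b=(x,y)}\xi(x)\xi(y)(D_b\vartheta)^2 .
\]
The first sum is absorbed by the left side, because
$(\xi_i\vartheta_i)^2\le|i-i_0|\DD(\xi\vartheta)$. For
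$\vartheta=(1-\log\log(3+|x|)/\log\log R)_+$ the second is
$O(1/\log\log R)$. Letting $R\to\infty$ gives $\xi=0$. A zero of $\psi\ge0$
spreads to all neighbors. For a positive solution $\psi$ we have
$Q(\xi,\xi)=\sum c_b\psi(x)\psi(y)|D_b(\xi/\psi)|^2$.
\end{proof}

\begin{lemma}[Symmetry and vertical bonds]\label{lem:basic}
An equilibrium with $|D_bu|\le t_*$ on all bulk bonds is odd up to a
constant. On the upper half-plane it satisfies $u>0$ and $0\le w<t_*$.
\end{lemma}
\begin{proof}
Split $u=u_{\rm o}+v_{\rm e}$ into odd and even parts, and test $F$ with
$v_{\rm e}$. Axis bonds do not contribute. Pairing each bulk bond with its
mirror image gives
\[
 \sum_b\bigl\{\tau(D_bu_{\rm o}+D_bv_{\rm e})
 -\tau(D_bu_{\rm o}-D_bv_{\rm e})\bigr\}D_bv_{\rm e}=0 .
\]
Since $\tau$ is strictly increasing on $[-t_*,t_*]$, $v_{\rm e}$ is constant.
Lemma~\ref{lem:max} with $c_b=\tau(D_bu)/D_bu$ and $m_i=f_i/u_i\ge0$ gives
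$u>0$.

By \eqref{eq:CR},
\[
 q_{i,j+1}-2q_{i,j}+q_{i,j-1}=(p_{i,j+1}-p_{i,j})-(p_{i-1,j+1}-p_{i-1,j}),
\]
and the right side is nonnegative at a maximum of $w$. If the maximum were
$t_*$, the left side would be negative at a highest site attaining it,
because $f_i\le1$. A negative minimum is excluded in the same way, because
$f_i\ge0$.
\end{proof}

Inequalities between odd displacements refer to the upper half-plane.

\begin{lemma}[Sliding]\label{lem:slide}
Let $u,\bar u$ be intact equilibria with $K(u)\le K(\bar u)$.
\begin{itemize}
\item[(i)] $u<\TT^n\bar u$ for all large $n$.
\item[(ii)] If $u\le\bar u$ and $u\ne\bar u$, then $u<\bar u$. This
inequality persists for nearby pairs of equilibria whose loads are in the
same order, also under a small change of the law.
\end{itemize}
Consequently, let $\CC$ be a connected set of intact equilibria with loads
at most $K(\bar u)$, one of which lies below $\bar u$. Then either
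$\bar u\in\CC$ or all of $\CC$ lies strictly below $\bar u$. The same holds
with the inequalities reversed.
\end{lemma}
\begin{proof}
The difference $\psi=\bar u-u$ solves the secant equation with
$c_b\ge\lambda>0$, and $\psi^-\le|\bar v-v|$. Choose $N$ so that $2u_i<t_*$
for $i>N$, and so that the growth of $u_i$ and $\bar u_i$ gives
$\sum_{i<-N}|i||m_i|<\lambda$. If $i>N$ and $\psi_i<0$, then
$0<\bar u_i<u_i$ and $m_i\ge0$. By Lemma~\ref{lem:max}, $\psi>0$ as soon as
$\psi_i>0$ for $|i|\le N$. The same $N$ and $\lambda$ serve for nearby pairs
and for the pairs $(u,\TT^n\bar u)$, $n\ge0$. This proves (i) and (ii). If
$\bar u\notin\CC$, then (ii) shows that the members of $\CC$ below $\bar u$
form an open and closed subset.
\end{proof}

\begin{lemma}[Positive kernel vectors]\label{lem:kernel}
Suppose that at an intact equilibrium $A\psi=0$ for some positive
$\psi\in\Ho$. Then the derivative of $(v,K)\mapsto(F,u_0)$ on
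$\Ho\times\mathbb R$ is invertible. Hence $\ker A=\mathbb R\psi$,
$F_K[\psi]\ne0$, and the nearby equilibria form a smooth curve parametrized
by the opening.
\end{lemma}
\begin{proof}
The derivative is Fredholm of index zero. An element of its kernel gives a
solution $W\in\kappa h+\Ho$ of $LW=0$ with $W_0=0$, and we may assume
$\kappa\ge0$. Choose $N$ as in the preceding proof, and let $t$ be least
such that $W_i+t\psi_i\ge0$ for $|i|\le N$. Lemma~\ref{lem:max} gives
$W+t\psi\equiv0$. Since $W_0=0$, we get $t=0$ and $W=0$. On even functions
the axis bonds drop out, so there $A$ is coercive.
\end{proof}

\section{The bulk bonds do not soften}

\subsection{The linear crack}

Let $\Phi(\zeta)=\sum_{n\ge0}\Phi_n\zeta^n
=\bigl((1-\kappa\zeta)/(1-\zeta)\bigr)^{1/2}$, where $\kappa=3-2\sqrt2$. Then
$\Phi_0=1$, $\Phi_1=\sqrt2-1$, $\Phi_2=\Phi_1-\Phi_1^2/2$ and
$\Phi_3=\Phi_1(1-\Phi_2)$.

\begin{lemma}[Green matrix]\label{lem:WH}
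If $\mu$ is finitely supported in $\{i<n\}$, then
\[
 \max_{\xi\in\Ho\setminus\{0\}}\frac{(\sum_i\mu_i\xi_i)^2}{\EE_n(\xi)}
 =\frac{1+\sqrt2}2\sum_{i<n}(\Phi*\mu)_i^2-\frac12\sum_i\mu_i^2 .
\]
\end{lemma}
\begin{proof}
Write $\hat\xi(\zeta)=\sum\xi_i\zeta^i$ and $s=|1-\zeta|/2$, and let $\int$
denote the mean over $|\zeta|=1$. Minimizing over the rows $j\ge1$ gives
$\DD(\xi)\ge\int M|\hat\xi|^2$ with $M=2s^2+2s\sqrt{1+s^2}$, with equality
for the harmonic extension. Moreover
\[
 1+2/M=\sqrt{1+s^2}/s=(1+\sqrt2)|\Phi|^2 .
\]
Let $\gamma=(\Phi*\mu)1_{\{i<n\}}$ and $\hat\rho=\hat\gamma/\Phi$. Then
$\rho\in\ell^1$ and $\rho=\mu$ on $\{i<n\}$. Split $\mu=\rho+(\mu-\rho)$ and
apply Cauchy--Schwarz. The quotient is at most
\[
 \int\frac{|\hat\rho|^2}M+\frac12\sum_{i\ge n}\rho_i^2
 =\frac12\int|\hat\rho|^2\Bigl(1+\frac2M\Bigr)-\frac12\sum_i\mu_i^2,
\]
which is the stated value. Equality holds for the harmonic extension of
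$\hat\xi=\hat\rho/M$. Indeed
$2\hat\xi+\hat\rho=(1+\sqrt2)\bar\Phi\hat\gamma$ has no coefficients with
$i\ge n$, so $2\xi_i=-\rho_i$ there.
\end{proof}

For $n=3$ and the sites $-1,0,1,2$, the right side is $\mu^{\mathsf T}G\mu$,
where to five decimals
\[
 G=\begin{pmatrix}
 1.13782&0.77449&0.53553&0.33579\\
 0.77449&1.04442&0.66421&0.39645\\
 0.53553&0.66421&0.91421&0.50000\\
 0.33579&0.39645&0.50000&0.70711
 \end{pmatrix}.
\]
The last entry is exactly $1/\sqrt2$. The lower right $2\times2$ block, with
$\mu=(1,-1/\sqrt2)$, gives
\begin{equation}\label{eq:two}
 \xi_{i-1}^2\le0.561\,\EE_{i+1}(\xi)\qquad\text{if }\xi_i=0 .
\end{equation}
Inverting $G$, and writing $(x,y,z)=(\xi_0,\xi_1,\xi_2)$, gives
\begin{equation}\label{eq:four}
\begin{split}
 \EE_3(\xi)\ge{}&1.7879x^2+2.6218y^2+2.3165z^2-2.4484xy-0.2736xz-2.3351yz\\
 &+1.7896\,(\xi_{-1}-0.6832x-0.0639y-0.0466z)^2 .
\end{split}
\end{equation}
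The coefficients in \eqref{eq:four} are displayed to four decimals. Below
they are rounded to three in the safe direction.

\subsection{The a priori bound}

For $t\ge3/2$ let $\Omega(t)$ be the smaller positive solution of
$g(\Omega)=g(2t)$. Both $g(2t)$ and $\Omega(t)$ are convex and decreasing
there. We use the elementary bounds
\begin{gather*}
 g(2t)\le1.8-0.8t\quad(1\le t\le1.5),\qquad g(3)\le0.574,\qquad g(3.8)\le0.267,\\
 \Omega(1.5)\le0.616,\quad\Omega(1.83)\le0.32,\quad
 \Omega(1.9)\le0.271,\quad\Omega(2.33)\le0.09 .
\end{gather*}
The function $Z(t)=0.561\sum_{n\ge0}\Omega(t+0.83n)$ satisfies
\begin{equation}\label{eq:Z}
 Z(1.9)\le0.166,\qquad Z(2.33)\le0.052,\qquad Z(2.73)\le0.014 .
\end{equation}
Finally, every admissible law satisfies
\begin{equation}\label{eq:defect}
 (1-\tau(t))(t-\tau(t))\le0.03\qquad(0\le t\le t_*).
\end{equation}
For $t\le3/2$ the product is at most $(1-g(t))(t-g(t))$, whose maximum is
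below $0.029$ and is attained near $t=0.96$. For $t>3/2$ use
$\tau(t)>0.99$ and $t<2$.

\begin{proposition}\label{prop:intact}
Let $\tau$ be admissible. A monotone equilibrium with $|D_bu|\le t_*$ on all
bulk bonds is intact.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:basic} it suffices to exclude $\max p=1$. Suppose that
this holds. We note that \eqref{eq:CR} and $q\ge0$ give
\begin{equation}\label{eq:3u}
 p_{i-1}\le f_i+p_i\le2u_i+a_i\le3u_i .
\end{equation}

\emph{Step 1: a network for $p$.} Define $\omega_i=w_{i,-1}\in[0,t_*]$ by
$\tau(\omega_i)=f_i$, and put $\sigma_i=\omega_{i+1}-\omega_i$. Let $i_*$ be
the largest index up to which $\omega$ is nondecreasing. Then
$\omega_i=2u_i$ and $\sigma_i=-2a_i$ for $i>i_*$. By (A2),
$\omega_i\le\Omega(u_i)$ whenever $u_i\ge3/2$.

Send the current $w_{i,j-1}-w_{i,j}$ from $(i-1,j)$ to $(i,j)$, and the
current $w_{i+1,j}-w_{i,j}$ from $(i,j)$ to $(i,j+1)$. The net outflow is
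$\sigma_i$ at $(i,0)$ and zero elsewhere. By \eqref{eq:CR} and
$\tau'\le1$, the current along each bond is the drop of $p$ multiplied by a
conductance $C_b\ge1$. Thus
\begin{equation}\label{eq:net}
 \sum_bC_bD_bp\,D_b\xi=\sum_i\sigma_i\xi_i
\end{equation}
for finitely supported $\xi$. Call $\xi$ \emph{subordinate} if
$0\le\xi\le p$ and each $D_b\xi$ lies between $0$ and $D_bp$. Testing with
$(\xi-\varepsilon)_+$ and letting $\varepsilon\to0$ shows that, for such
$\xi$, the left side of \eqref{eq:net} is at most the right side. Each term
on the left is at least $|D_b\xi|^2$.

\emph{Step 2: a monotone test function.} Testing with the indicator of
$\{p=1\}$ gives a site $k<i_*$ with $p_k=1$. Let $\eta(x)$ be the supremum,
over paths from $(k,0)$ to $x$, of the minimum of $p$ along the path. Then
$\eta_k=1$. If $x,y$ are neighbors and $\eta(x)>\eta(y)$, then
$\eta(y)=p(y)$. Hence $\eta$ is subordinate. Put $d_i=\eta_{i-1}-\eta_i$.
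We claim that
\begin{equation}\label{eq:harnack}
 0\le d_i\le0.561\,\omega_i\qquad(k<i\le i_*).
\end{equation}

Suppose $\eta_i<t<\eta_l$ with $k<i<l\le i_*$. A path in $\{\eta\ge t\}$
joins $(k,0)$ to $(l,0)$. By planarity, the component $Y$ of $\{\eta<t\}$
containing $(i,0)$ is finite and meets the bottom row only between $k$ and
$l$. For $\xi=1_Y$ the left side of \eqref{eq:net} is negative and the right
side is nonnegative. This contradiction proves the lower bound.

For the upper bound take $\xi=\min((\eta-\eta_i)_+,d_i)$. It is subordinate,
equals $d_i$ at $i-1$, and vanishes at the sites $i,\dots,i_*$. For $l>i_*$
we have $\sigma_l\xi_l\le-2\xi_l^2$, since $a_l\ge p_l\ge\xi_l$. Therefore
$\EE_{i+1}(\xi)\le d_i\omega_i$, and \eqref{eq:two} applies.

\emph{Step 3: the choice of origin.} Translate so that $0$ is the least
index $r\ge k$ with $u_{r+1}\le1.9$. Put
\[
 (x,y,z)=(\eta_0,\eta_1,\eta_2),\qquad s=\max(1,u_1)\in[1,1.9].
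\]
Either $k=0$ and $x=1$, or $k<0$ and $u_0>1.9$. In both cases $i_*\ge1$.
This is clear if $k=0$ or $2u_1\ge t_*$. Otherwise $a_0>0.9$, so $p_0>3/4$,
and \eqref{eq:3u} gives $\omega_1=2u_1>1/2>\omega_0$.

Suppose $k<0$. If $k<i\le0$ and $\eta_l\ge0.83$ for $k\le l<i$, then
$u_l\ge u_i+0.83(i-l)$ for these $l$. Summing \eqref{eq:harnack} gives
$1-\eta_i\le Z(u_i)\le0.166$. By induction this holds for all $k<i\le0$.
Hence $u_0\ge s+0.83$ and $u_{-1}\ge2.73$, and \eqref{eq:Z} yields
\begin{equation}\label{eq:left}
 \eta_{-1}\ge0.986,\qquad\omega_0\le\Omega(s+0.83),\qquad
 1-x\le\begin{cases}0.166&\text{for all }s,\\0.052&\text{if }s\ge1.5.\end{cases}
\end{equation}

\emph{Step 4: an upper bound for the energy.} Use $\xi=\eta$ in Step 1, and
keep the exact terms $d_i(\omega_i-w_i)$ on the bottom bonds $(i-1,i)$ for
$i=1,2$. Since $\sum_{i<0}\sigma_i\eta_i\le\omega_0$, we obtain
\[
 \DD(\eta)\le(1-x)\omega_0+\sum_{i=1,2}d_i(w_i+d_i)
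 +z\omega_3+\sum_{i\ge3}\sigma_i\eta_i .
\]
The sequence $\Xi_i=2u_i-\omega_i$ is nonincreasing and vanishes for
$i>i_*$, and $\sigma_i=-2a_i+\Xi_i-\Xi_{i+1}$. Also $\eta_i\le z$ for
$3\le i\le i_*$. So the last sum is at most $z\Xi_3-2\sum_{i\ge3}\eta_i^2$,
and
\[
 \EE_3(\eta)\le(1-x)\omega_0+\sum_{i=1,2}d_i(w_i+d_i)+2zu_3 .
\]
If $d_i>0$, then $d_i\le f_i-q_i\le f_i(1-q_i)$. By \eqref{eq:defect},
$d_i(w_i+d_i)\le(d_i+0.03)f_i$ whenever $d_i\ge0$. Since $d_1\ge0$,
$f_2\le1$ and $u_3\le s-y-z$, we get, if $d_2\ge0$,
\begin{equation}\label{eq:upper}
 \EE_3(\eta)\le(1-x)\omega_0+(x-y+0.03)f_1+(y-z+0.03)+2z(s-y-z).
\end{equation}

This also holds if $d_2<0$. In that case $i_*=1$, so
$d_2(w_2+d_2)\le d_2\omega_2=2d_2u_2$, and
$d_2(w_2+d_2)+2zu_3\le2yu_2-2z^2$. Put $u'=\max(u_2,\frac12)$. Then
$u'\le s-y$, because $y<z\le u_2$ and $s\ge1$. Finally
$2yu'-2z^2\le y-z+2z(u'-z)$, because $y<z$ and $2u'\ge1$.

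\emph{Step 5: the contradiction.} The first two rows of the table below
belong to the interval $1\le s\le1.5$, and the last two to $1.5\le s\le1.9$.
On each interval define $\bar f,\bar\omega,\bar d$ by linear interpolation.
Then $f_1\le\bar f$, and $\omega_0\le\bar\omega$ when $k<0$. On the second
interval, \eqref{eq:harnack} gives $x-y\le\bar d$.

Subtract \eqref{eq:upper} from \eqref{eq:four} and add
$\nu(x-y-\bar d)\le0$. If $k=0$, discard the last square in \eqref{eq:four}.
If $k<0$, estimate it by $1.789t^2\ge1.2t-0.202$ and \eqref{eq:left}. The
result is $\Psi\le0$, where
\begin{align*}
 \Psi={}&1.787x^2+2.621y^2+4.316z^2-2.449xy-0.274xz-0.336yz\\
 &-(x-y+0.03)\bar f-(y-z+0.03)-2sz+\nu(x-y-\bar d)\\
 &+1_{\{k<0\}}\bigl(0.981-0.821x-0.077y-0.057z-(1-x)\bar\omega\bigr).
\end{align*}
On each interval $\Psi$ is affine in $s$. For $\alpha,\beta\ge0$,
\[
 2.621y^2-0.336yz+4.316z^2-2\alpha y-2\beta z
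 \ge-0.3825\alpha^2-0.0298\alpha\beta-0.2323\beta^2 .
\]
Apply this with
\[
 2\alpha=2.449x+1-\bar f+\nu+0.077\cdot1_{\{k<0\}},\qquad
 2\beta=0.274x+2s-1+0.057\cdot1_{\{k<0\}} .
\]
With $\delta=1-x$, it gives the following lower bounds for $\Psi$ at the
endpoints.
\[
\begin{array}{ccccc|c|c}
 s&\bar f&\bar\omega&\nu&\bar d&k=0&k<0\\\hline
 1&1&0.32&0&-&0.035&0.148-0.82\delta+1.2\delta^2\\
 1.5&0.6&0.09&0&-&0.014&0.113-0.75\delta+1.2\delta^2\\\hline
 1.5&0.574&0.09&1&0.346&0.017&0.102-1.30\delta+1.2\delta^2\\
 1.9&0.267&0.09&1&0.153&0.012&0.085-1.42\delta+1.2\delta^2
\end{array}
\]
By \eqref{eq:left}, $\delta\le0.166$ in the first two rows and
$\delta\le0.052$ in the last two. Every bound exceeds $0.01$, which
contradicts $\Psi\le0$.
\end{proof}

\section{Energy release and compactness}

Let $\MM$ be the set of monotone intact equilibria. For $u\in\MM$ we have
$u<\TT u$, by Lemma~\ref{lem:slide}(ii). That lemma also shows that $\MM$ is
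open in the set of all equilibria. It is closed there by
Proposition~\ref{prop:intact}.

The next identity is the lattice form of the classical formula for the
energy release rate.

\begin{lemma}[Energy release and load bounds]\label{lem:release}
For all $(v,K)$,
\[
 E(T_Kv,K)-E(v,K)=\phi(\infty)-\tfrac\pi4K^2 .
\]
On $\MM$,
\begin{equation}\label{eq:loads}
 2\sum_if_ia_i\le\tfrac\pi4K^2\le2\sum_if_ia_{i-1},
\end{equation}
and $K$ lies between two positive constants that do not depend on the
admissible law.
\end{lemma}
\begin{proof}
The $v$-derivative of the difference vanishes, so we may take $v=0$. Put
$\psi=\TT h-h$ and sum over the strip $|x_2|<N$. The terms
$\phi(KD_b\TT h)-\phi(KD_bh)$ telescope along each row, to $\phi(\infty)$ for
the axis bonds and to zero otherwise. Since $P$ is divergence-free,
$\sum P_bD_b\psi$ reduces to the two boundary rows. It equals
\[
 -2\int_{x_2=N}\partial_1h\,\partial_2h\,dx_1+o(1)
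 =2\int_{\mathbb R}\frac{N\,dx_1}{8(x_1^2+N^2)}+o(1)=\frac\pi4+o(1).
\]
This proves the identity.

At an equilibrium, $F[\TT u-u]=0$, so the same energy difference equals
\[
 \sum_b\bigl\{\phi(D_b\TT u)-\phi(D_bu)-\tau(D_bu)D_b(\TT u-u)\bigr\}.
\]
On $\MM$ the bulk terms are nonnegative by convexity, and the axis terms sum
to $\phi(\infty)-2\sum f_ia_{i-1}$. This gives the upper bound in
\eqref{eq:loads}. Using $\TT^{-1}$ gives the lower bound.

As $a_i<2$, the right side of \eqref{eq:loads} is at most
$\int_0^\infty\sup_{|t'-t|\le4}\tau(t')\,dt$, which is bounded by (A2).
Condition (A2) also gives $\tau(t)\ge t/3$ on $[0,t_*]$, so \eqref{eq:3u}
implies $u_{i-1}\le10u_i$. The first $i$ with $2u_i\le1$ therefore has
$2u_i\ge1/10$, and the left side is at least $\int_0^{1/10}\tau$.
\end{proof}

Consider admissible laws $\tau_\theta$ that depend smoothly, in the Schwartz
space, on a parameter $\theta$ in a compact subset of $\mathbb R^N$. Call the
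family \emph{regular} if $t_*$ is continuous in $\theta$, and if near each
parameter one can fix $t_1>t_*$ and $c>0$ with $\tau_\theta(t_1)>0$ and
$\tau_\theta'\le-c\tau_\theta$ on $[t_1,\infty)$. A single law is a regular
family.

\begin{proposition}[Compactness]\label{prop:compact}
For a regular family, the monotone intact equilibria with opening in a given
compact subset of $(0,\infty)$ form a compact set of triples $(\theta,v,K)$.
For each admissible law, $\MM/\TT$ is compact.
\end{proposition}
\begin{proof}
Take a sequence with convergent parameters, and translate each member so
that $2u_0\le t_1\le2u_{-1}$. It suffices to find a convergent subsequence.
Along it, $u_i\to0$ as $i\to+\infty$ and $u_i\to\infty$ as $i\to-\infty$
uniformly, so a bound on the original openings bounds the translations. By
Lemma~\ref{lem:release} we may assume that the loads converge to a positive
limit.

The positive function $a=u-\TT^{-1}u$ solves the secant equation, with
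$m_i=(f_i-f_{i+1})/a_i\le-2cf_i$ for $i\le-2$. For $n\ge4$ there is a
finitely supported $\xi$ that vanishes for $i>-2$, equals one at the sites
$-2n,\dots,-n$, and has $\DD(\xi)\le C$. Lemma~\ref{lem:max} gives
$\sum_{n\le l\le2n}f_{-l}\le C$. Hence
\begin{equation}\label{eq:dyadic}
 \sum_{1\le l\le N}f_{-l}\le C\log N\qquad(N\ge2).
\end{equation}

All strains on $\BB_0$ are at most $t_1$ in modulus. Since $\tau(t_1)>0$,
there are $\varepsilon,c'>0$ with
\begin{equation}\label{eq:mono}
 (\tau(t)-\tau(t'))(t-t')\ge c'(t-t')^2\qquad(|t|\le t_1,\ |t'|\le\varepsilon).
\end{equation}
This applies with $t'=KD_bh$ on all but a bounded number of bonds of
$\BB_0$, and the remaining bonds contribute bounded terms. Moreover
$\tau(KDh)-KP$ is bounded in $\ell^2(\BB_0)$. Thus $F[v]=0$ and
\eqref{eq:log} give
\[
 c'\norm v^2\le C(1+\norm v)+C\norm v\sum_{l\ge1}f_{-l}\sqrt{\log(2+l)} .
\]
For $l\ge N=C(2+\norm v)^4$, \eqref{eq:log} gives $u_{-l}\ge c\sqrt l$, so
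these terms have a bounded sum. By \eqref{eq:dyadic} the whole sum is
$O(\log^{3/2}(2+\norm v))$. Hence $\norm v$ is bounded.

Pass to a weakly convergent subsequence $v_n\rightharpoonup v$. With $F_n$
the force of the $n$th law,
\[
 \bigl(F_n(v_n,K_n)-F_n(v,K_n)\bigr)[v_n-v]=-F_n(v,K_n)[v_n-v]\longrightarrow0 .
\]
On the left, each single term tends to zero, and the terms on $\Gamma$ are
uniformly summable by \eqref{eq:log}. Outside a fixed finite set,
\eqref{eq:mono} applies on $\BB_0$. Hence $v_n\to v$ in $\HH$. The limit is
a monotone equilibrium with bulk strains at most $t_*$, and it is intact by
Proposition~\ref{prop:intact}.
\end{proof}

\section{A law without trapping, and the degree}\label{sec:degree}

Consider the linear problem with unit bulk springs, unit axis springs for
$i\ge0$, and no axis springs for $i<0$. Its form is $\EE_0$. Since
$Dh-P\in\ell^2(\BB_0)$, the Riesz theorem gives a solution in $h+\Ho$, which
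is positive by Lemma~\ref{lem:max}. Let $H$ be the multiple with $2H_0=1$.

The function $\psi=\TT H-H\in\Ho$ satisfies $\EE_1(\psi,\xi)=\xi_0$ for all
$\xi$. By Lemmas~\ref{lem:max} and~\ref{lem:WH} it is positive and
$\psi_0=1/\sqrt2$. It is subharmonic off the site $0$ and tends to zero, so
$\psi\le\psi_0$. Thus the horizontal strains of $H$ lie in $(0,1/\sqrt2]$,
and $2H_{-1}=1+\sqrt2$. The vertical bulk strains are harmonic, tend to
zero, and have boundary values $2H_i1_{\{i\ge0\}}\in[0,1]$. Their supremum is
therefore less than one.

Interpolate the three sequences
\[
 n\mapsto\TT^nH,\qquad n\mapsto2H_{-n},\qquad n\mapsto2H_{-n}1_{\{n\le0\}}
\]
piecewise linearly. Convolve each with a smooth even probability density
that is positive exactly on $(-\delta,\delta)$, with $\delta$ small. Call the
results $U_s$, $\upsilon(s)$ and $\mathsf f(s)$. Then $U_s$ solves the linear
bulk equations, and its $i$th axis bond has strain $\upsilon(s-i)$ and force
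$\mathsf f(s-i)$. The map $\upsilon$ is a diffeomorphism onto $(0,\infty)$.
Define the odd law
\[
 \tau_0=\mathsf f\circ\upsilon^{-1}\quad\text{on }(0,\infty).
\]
It equals $t$ up to $\upsilon(-\delta)=1-O(\delta)$, which exceeds all bulk
strains of $U_s$. Hence every $U_s$ is an equilibrium for $\tau_0$, and all
have the same load.

The derivative $\mathsf f'$ is positive on $(-\infty,-\delta]$, strictly
decreasing on $[-\delta,\delta]$, and negative on $[\delta,1+\delta)$. On
$[1-\delta,1+\delta]$ the function $\mathsf f$ is convex and falls to zero,
so $\mathsf f\le2\delta|\mathsf f'|$ there. Also
$-1/\sqrt2\le\tau_0'\le1$, and the lower value is attained. As
$\delta\to0$, $\tau_0$ tends uniformly to the triangular law with vertices
$(0,0)$, $(1,1)$, $(1+\sqrt2,0)$, and it vanishes beyond $2.5$. We rescale by
a factor $1+O(\delta)$ to make its maximum one. For small $\delta$, the law
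$\tau_0$ is then admissible.

The curve $\{U_s\}$ is connected and invariant under $\TT$. Let $\bar u$ be
any intact equilibrium for $\tau_0$. If its load is at least that of the
curve, Lemma~\ref{lem:slide}(i) puts some $U_s$ below $\bar u$, but not all
of them lie below it. Hence $\bar u$ is on the curve. The case of a smaller
load is symmetric. So the $U_s$ are all the intact equilibria. Each has the
positive kernel vector $\partial_sU_s$, and Lemma~\ref{lem:kernel} applies.

\begin{proposition}\label{prop:degree}
For every admissible law, $\MM$ has a noncompact connected component.
\end{proposition}
\begin{proof}
We first join $\tau_0$ to $\tau$ by regular families. Take $\delta$ so small
that $\tau_0(t)=t$ on $[0,0.995]$ and the peak $t_*^0$ of $\tau_0$ is less
than $t_*$. Choose an odd increasing diffeomorphism $\varphi$ that is the
identity for $|t|\le0.995$ and for $|t|\ge2$, with $\varphi(t_*)=t_*^0$ and
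$\varphi'\le1$ on $[0,t_*]$. Since $g(3/2)<0.995$, the laws
$\tau_0\circ(\theta\varphi+(1-\theta)\mathrm{id})$, $0\le\theta\le1$, are
admissible and form a regular family. The last of them has the same peak as
$\tau$. The segment joining it to $\tau$ is again a regular family.

Fix $c>0$ and consider $(v,K)\mapsto(F,u_0-c)$ on $\Ho\times(0,\infty)$. This
map is smooth and Fredholm of index zero. Along each family, its zeros in
$\MM$ form a compact set, by Proposition~\ref{prop:compact}. This set is open
among all zeros, by Lemma~\ref{lem:slide}(ii). The degree modulo two
\cite{smale} on an isolating neighborhood is therefore constant. For $\tau_0$
there is exactly one such zero, and it is nondegenerate. So the degree for
$\tau$ is one.

Suppose that all components of $\MM$ were compact. Since $\MM$ is locally
compact, each would have a compact open neighborhood in $\MM$. Finitely many
of these cover the compact slice $\{u_0=c\}$. Isolate their union from the
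other equilibria, and increase $c$ beyond its largest opening. This homotopy
gives degree zero, a contradiction.
\end{proof}

\section{Generic simple folds}

\begin{proposition}\label{prop:generic}
After a perturbation as in Theorem~\ref{thm:main}(d), $\MM$ is a smooth
one-dimensional manifold. At each of its points either $A$ is invertible, or
$\ker A=\mathbb R\psi$ with
\[
 F_K[\psi]\ne0,\qquad F_{vv}[\psi,\psi][\psi]\ne0 .
\]
\end{proposition}
\begin{proof}
We use the laws $\tau-\sum_{n\le N}\theta_n\chi_n$, where each $\chi_n$ is
the odd extension of a nonnegative bump supported in
$\{t>0:\tau'(t)<0\}$. For small $\theta_n\ge0$ they form a regular family.
Such a change does not affect the bulk bonds of an intact state.

Let $u\in\MM$ and $I=\{i:\tau'(2u_i)<0\}$. A vector $\xi\in\ker A$ is odd. If
it vanishes on $I$, then it is zero, because every remaining term of
$A[\xi,\xi]$ is nonnegative and the bulk coefficients are positive. The
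values $2u_i$ are distinct and isolated. Using bumps near one of them, we can
therefore prescribe the value and the derivative of the perturbation at any
one $2u_i$, $i\in I$, independently of the others.

The pairing of a perturbation $\chi$ with $\xi$ is
$2\sum_i\chi(2u_i)\xi_i$. So no nonzero element of
$\operatorname{coker}A=\ker A$ annihilates all perturbations. By compactness
of $\MM/\TT$, finitely many bumps make $(v,K,\theta)\mapsto F$ a submersion
near a compact set of representatives. Sard's theorem and
Proposition~\ref{prop:compact} give arbitrarily small $\theta\ge0$ for which
$(v,K)\mapsto F$ is a submersion along $\MM$. Then $\MM$ is a
one-dimensional manifold, $\dim\ker A\le1$, and $F_K[\psi]\ne0$ for
$0\ne\psi\in\ker A$. By compactness these properties survive a further small
perturbation.

Starting from the new law, consider the index-zero map
\[
 (v,K,\psi)\longmapsto(F,\ A\psi,\ \norm\psi^2-1).
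\]
Its zeros over $\MM$ are compact modulo translation, also in a regular
family, because $A-I$ is compact. Suppose that $(\xi,\xi',\beta)$ annihilates
all variations at a zero, including those of the law. Varying $\psi$ gives
$A\xi'+2\beta\psi=0$, so $\beta=0$ and $\xi'=c\psi$. Varying the law gives
\[
 \sum_i\bigl\{\chi(2u_i)\xi_i+2c\chi'(2u_i)\psi_i^2\bigr\}=0
 \quad\text{for all }\chi .
\]
Hence $c=0$ and $\xi=0$ on $I$. Varying $v$ gives $A\xi=0$, so $\xi=0$. A
second application of Sard's theorem makes all these zeros nondegenerate. If
$F_{vv}[\psi,\psi][\psi]$ vanished at one of them, there would be
$\dot\psi\perp\psi$ with $A\dot\psi=-F_{vv}[\psi,\psi]$. Then
$(\psi,0,\dot\psi)$ would lie in the kernel of the derivative, a
contradiction.
\end{proof}

\section{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The branch and the thresholds.} Let $\Sn$ be a noncompact component of
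$\MM$. It is a component of the set of all equilibria, since $\MM$ is open
and closed there. Let $u^\pm$ attain the extreme loads $K_\pm$ on $\MM$. By
Proposition~\ref{prop:compact}, the opening on $\Sn$ is unbounded or has
infimum zero.

Suppose it is unbounded. For every large $n$, $\TT^nu^+$ lies above a fixed
member of $\Sn$, but not above all members. By Lemma~\ref{lem:slide},
$\TT^nu^+\in\Sn$. Thus $\TT\Sn$ meets $\Sn$, and $\TT\Sn=\Sn$. The opening
then has infimum zero, and the reversed argument gives $\TT^{-n}u^-\in\Sn$.
If instead we start from infimum zero, we make the two steps in the other
order. In both cases the openings on $\Sn$ fill $(0,\infty)$ and the loads
fill $[K_-,K_+]$.

An intact equilibrium with load at least $K_+$ lies above some members of
$\Sn$ but not above all, so it belongs to $\Sn$. The same holds for loads at
most $K_-$. In particular all intact equilibria have loads in $[K_-,K_+]$.
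By the first sliding argument, a connected set of them with unbounded opening
contains some $\TT^nu^+$, and so lies in $\Sn$. This proves (a) and the first
sentence of (b).

\emph{Stability.} Suppose that $\bar u\in\Sn$ is a limit of members of $\Sn$
lying strictly below it, or strictly above it. The secant forms are
nonnegative by Lemma~\ref{lem:max}, and their coefficients converge to those
of the Hessian at $\bar u$. So this Hessian is nonnegative on $\Ho$. On even
functions it is coercive.

Let $u^-$ be any point of $\Sn$ with load $K_-$, and put
$X=\{u\in\Sn:u\ge u^-\}$. The set $X$ is closed, and $X\setminus\{u^-\}$ is
open in $\Sn$ by Lemma~\ref{lem:slide}(ii). Hence $X$ is connected. It
contains $\TT^nu^+$ for large $n$. In particular $u^-$ is a limit of points
above it, and its Hessian is nonnegative.

For $K\in(K_-,K_+]$ let $Y$ be the component of $u^-$ in the open subset
$\{K(u)<K\}$ of $X$. By sliding, $Y$ lies below some $\TT^nu^+$, so its
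closure is compact. This closure contains a point $\bar u$ with load $K$.
Otherwise $Y$ would be a compact component of a locally compact open subset
of $X$, and a compact open neighborhood of it would disconnect $X$. Since
$u^-\le\bar u$, sliding shows that all of $Y$ lies strictly below $\bar u$.
Thus the Hessian at $\bar u$ is nonnegative.

Let $\Sigma\subset\Sn$ be the set where $A$ is nonnegative but not coercive.
It is closed and invariant, so its loads form a compact set. At a point of
$\Sigma$ there is an odd kernel vector $\xi\ne0$. The odd extension of $|\xi|$
from the upper half-plane does not increase the form, so it is also a kernel
vector, and it is positive. By Lemma~\ref{lem:kernel}, $\Sn$ is locally a
smooth curve, and the point is critical for $K$. Sard's theorem completes the
proof of (b).

\emph{The slope criterion.} If $K_-=K_+$, every point of $\Sn$ has load
$K_-$, so its Hessian is nonnegative. Given $t>t_*$, choose $u\in\Sn$ with
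$2u_0=t$. Then $\tau'(2u_i)\le0$ for $i<0$, and $\tau'\le1$ everywhere. Hence
\[
 0\le\tfrac12A[\xi,\xi]\le\EE_1(\xi)+2\tau'(t)\xi_0^2\qquad(\xi\in\Ho).
\]
By Lemma~\ref{lem:WH}, $\max\xi_0^2/\EE_1(\xi)=1/\sqrt2$. Therefore
$\tau'(t)\ge-1/\sqrt2$, which proves (c).

\emph{The smooth curve.} For the laws of Proposition~\ref{prop:generic},
$\Sn/\TT$ is a compact connected one-dimensional manifold, hence a circle. The
group generated by $\TT$ acts freely and properly on the connected set $\Sn$,
so $\Sn$ is the universal cover of this circle. This gives the periodic
parametrization. The Hessian is singular exactly where $K'=0$. There
$\psi=v'$ spans the kernel, and differentiating $F=0$ twice gives
\[
 F_{vv}[\psi,\psi][\psi]+K''F_K[\psi]=0 .
\]
So $K$ is a Morse function on the circle, and (d) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The law $\tau_0$ of Section~\ref{sec:degree} proves (a).

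For (b) take $\tau_0+\varepsilon\chi$, with $\chi$ odd and compactly
supported in $\{\tau_0'<0\}$. For small $\varepsilon$ this is a regular
family. By Proposition~\ref{prop:compact} and Lemma~\ref{lem:kernel}, $\MM$
is a single smooth curve. On a bounded range of $s$, parametrize it by giving
it the opening of $U_s$. Translation then acts as
$s\mapsto s+1+O(\varepsilon)$. The load is
$K_0+\varepsilon K_1(s)+O(\varepsilon^2)$ in $C^2$, where
\[
 F_K[\partial_sU_s]\,K_1(s)=-\sum_i\chi(\upsilon(s-i))\,\upsilon'(s-i).
\]
The factor $F_K[\partial_sU_s]$ is nonzero and has period one. The interval
on which $\mathsf f'<0$ is longer than one. A partition of unity therefore
gives $\chi$ with $K_1(s)=\sin2\pi Ns$. For small $\varepsilon\neq0$ the load
has exactly $2N$ critical points per period, all nondegenerate, and these are
simple folds.

At $\varepsilon=0$ the Hessian is nonnegative with kernel spanned by
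$\partial_sU_s$. For small $\varepsilon$ it has one simple eigenvalue
$\lambda$ near zero, with eigenvector $\psi$ near $\partial_sU_s$, and the
rest of its spectrum is positive. The identity
$\lambda\langle\psi,v'\rangle=-K'F_K[\psi]$ shows that $\lambda$ changes sign
exactly at the folds.

For (c), suppose that a monotone intact equilibrium exists. The intervals
$[2u_{i+1},2u_i]$ have length less than $4$. Those meeting $[L,L+1]$ lie in
$[L-4,L+5]$, and across them $\tau$ drops by at least $\frac12$. So the secant
equation for $a>0$ has a coefficient $m_i\le-1/9$ with $2u_{i+1}\ge L-4$.
Every positive coefficient $m_l$ has $2u_{l+1}<2$, hence
$l-i\ge(L-6)/4$. Insert into Lemma~\ref{lem:max} a logarithmic cutoff that
equals one at $(i,0)$ and vanishes at that distance. It gives
$1/9\le C/\log L$, which fails for large $L$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gauss}]
Multiplying displacements by $\sqrt{6e}$ turns $te^{-3t^2}$ into $g$.
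Theorem~1.1 of \cite{qian} gives a locally unique curve of equilibria,
periodic under $\TT$, with exactly two folds per period and the stated fold
loads. Its proof \cite[Sections 5 and 14]{qian} certifies that all bulk
stiffnesses along the curve are positive, so the curve is intact. It is
connected with unbounded opening, and hence lies in $\Sn$ by
Theorem~\ref{thm:main}(a). It is closed by periodicity and open in $\Sn$ by
local uniqueness. It therefore equals $\Sn$, and Theorem~\ref{thm:main}(b)
gives the remaining assertions.
\end{proof}

\end{document}
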